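\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\li}{{\scriptscriptstyle(\infty)}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wt}{\widetilde}

\title{$\ell^\infty$-cohomology and relative hyperbolicity:\\ a proof by explicit primitives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Milizia's characterization of relatively hyperbolic group pairs via $\ell^\infty$-cohomology.
A single formula, built from a visual metric and the prism operator, provides primitives of cocycles in all degrees at least two and for all normed coefficients.
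Bounded cohomology, homological bicombings and higher-dimensional filling inequalities are not needed.
\end{abstract}

\section{Introduction}

Gersten \cite{Ger} discovered that hyperbolicity of a finitely presented group can be read from its second $\ell^\infty$-cohomology.
Mineyev \cite{Min00} then showed that the $\ell^\infty$-cohomology of a hyperbolic group vanishes in all degrees $k\ge2$, whatever normed space is used as coefficients.
For a group $G$ with a family of subgroups $\HH$, the question was first studied by Gautero and Heusener \cite{GH}, and was settled by Milizia as follows.
The definitions are recalled in Section~\ref{sec:pairs}.

\begin{theorem}[{\cite[Theorem 1.3]{Mil}}]\label{thm:main}
Suppose that $G$ is finitely generated and that the pair $(G,\HH)$ has a finite relative presentation.
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{it:hyp} $(G,\HH)$ is relatively hyperbolic;
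\item\label{it:null} $H^2_\li(G,\HH;V)=0$ for all normed vector spaces $V$;
\item\label{it:strong} $H^2_\li(G,\HH;\R)$ vanishes strongly.
\end{enumerate}
If they hold, then for all $k\ge2$ we have $H^k_\li(G,\HH;V)=0$ for all normed vector spaces $V$, and $H^k_\li(G,\HH;\R)$ vanishes strongly.
\end{theorem}

The hard part is the vanishing.
In \cite{Mil} it is deduced from the surjectivity of the comparison map from relative bounded cohomology to ordinary cohomology, a theorem of Mineyev and Yaman \cite{MY} and Franceschini \cite{Fra}.
Franceschini's proof rests on the bicombing of Groves and Manning \cite{GM}, which is built on that of Mineyev \cite{Min01}, and on filling inequalities for cycles of every dimension.
A later approach by Milizia, Petrosyan, Sisto and Vankov \cite{MPSV} applies to general hyperbolic graphs, but concerns degree $2$ and injective Banach spaces.

The purpose of this note is to prove Theorem~\ref{thm:main} without any of these tools.
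In particular, the surjectivity theorem, which is quoted among the conditions of \cite[Theorem 6.6]{Mil}, is neither used nor reproved.
Taking $\HH$ empty, one also gets a short proof of Mineyev's vanishing theorem.

In Section~\ref{sec:measures} we replace the point at time $t$ on a geodesic from the basepoint to $x$ by a probability measure $\mu_t(x)$, given by a closed formula.
The measures $\mu_t(x)$ and $\mu_t(y)$ are exponentially close as long as the two geodesics travel together in a region of bounded valence.
In Section~\ref{sec:primitives} we sum an alternating cocycle over the prisms joining time $t$ to time $t+1$.
Each term has two consecutive arguments $\mu_s(x)$ and $\mu_s(y)$, so the sum is controlled by a geometric series.
Deep in the horoballs, where the valence is unbounded, the terms are zero.

This is a discrete form of the classical construction of bounded primitives by integration along geodesics in negative curvature \cite{Gro}.
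The idea of averaging geodesics to make them converge exponentially is Mineyev's \cite{Min00,Min01}; we replace his recursive construction by a partition of unity for a visual metric.
Averages at all scales of a visual metric are familiar from $\ell^p$-cohomology \cite{BP}, and averages over pieces of spheres occur in Lafforgue's contractions of the Rips complex (see \cite{Pus}).

In Section~\ref{sec:characterization} we complete the proof.
The arguments there are shortened versions of those in \cite{Ger,Fra,Mil}.
Besides textbook topology, we rely on three standard facts, all of which also underlie the proof in \cite{Mil}: finite generation of the peripheral subgroups, the equivalence of the definitions of relative hyperbolicity, and the contractibility of Rips complexes.

\section{\texorpdfstring{$\ell^\infty$}{L-infinity}-cohomology of group pairs}\label{sec:pairs}

Throughout, $(G,\HH)$ is as in Theorem~\ref{thm:main}.
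As in \cite{Mil}, the family $\HH=\{H_i\}_{i\in I}$ is finite, with repetitions allowed, and each $H_i$ is finitely generated.
Apart from disregarding infinitely many copies of the trivial subgroup, this is automatic \cite[Theorem 1.1]{Osi}.

A \emph{classifying pair} is a CW pair $(X,Y)$ in which $X$ is a $K(G,1)$ and the components of $Y$ are spaces $K(H_i,1)$, one for each $i\in I$, realizing the inclusions $H_i\le G$.
Let $\wt Y$ be the preimage of $Y$ in the universal cover $\wt X$.
For a normed real vector space $V$, let $C^\bullet_\li(\wt X,\wt Y;V)$ consist of the cellular $V$-valued cochains that are zero on $\wt Y$ and bounded on each $G$-orbit of cells.
Such a cochain $\alpha$ is the same thing as an equivariant relative cochain with values in $\ell^\infty(G,V)$, namely $e\mapsto(g\mapsto\alpha(g^{-1}e))$.
Hence, for every classifying pair, this complex computes
\[ H^\bullet_\li(G,\HH;V)=H^\bullet(G,\HH;\ell^\infty(G,V)), \]
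where the right-hand side is the relative cohomology of Bieri and Eckmann \cite{BE}.

\begin{definition}
Call $(X,Y)$ \emph{relatively finite in dimension $\le k$} if only finitely many cells of dimension $\le k$ lie outside $Y$.
The space $H^k_\li(G,\HH;\R)$ \emph{vanishes strongly} if such classifying pairs exist, and each of them admits a constant $L>0$ such that every cocycle $\alpha\in C^k_\li(\wt X,\wt Y;\R)$ has a relative primitive $\beta$ with $\norm\beta_\infty\le L\norm\alpha_\infty$.
\end{definition}

After adding finitely many generators and relators, we may assume that $G$ has a finite symmetric generating set $S$ such that $S\cap H_i$ generates $H_i$, and that $G$ is obtained from $F_S*(\ast_i H_i)$ by killing a finite set $\mathcal R$ of words in $S$ and identifying each letter $s\in S\cap H_i$ with the corresponding element of $H_i$.
Groves and Manning associate two spaces to these data.

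The \emph{coned-off Cayley complex} $\widehat C$ is obtained from the Cayley graph by adding a cone vertex for every coset $gH_i$, joined to all elements of the coset, and $G$-orbits of $2$-cells for the words in $\mathcal R$ and for the triangles $(1,s,H_i)$ with $s\in S\cap H_i$.
It is simply connected.

The \emph{cusped graph} $\Gamma$ is obtained from the Cayley graph, whose vertices have \emph{depth} $0$, by adding a vertex $(g,i,p)$ of depth $p$ for all $g\in G$, $i\in I$ and $p\ge1$.
Vertical edges form the rays $g,(g,i,1),(g,i,2),\dots$, and a horizontal edge joins $(g,i,p)$ to $(gh,i,p)$ whenever $h\in H_i\setminus\{1\}$ has length at most $2^p$ with respect to $S\cap H_i$.

\begin{theorem}[{\cite[Theorem 3.25]{GM}}]\label{thm:definitions}
Each of the following conditions is equivalent to the relative hyperbolicity of $(G,\HH)$:
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ is Gromov hyperbolic;
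\item for some $L>0$, every closed edge path in $\widehat C$ bounds a rational $2$-chain of $\ell^1$-norm at most $L$ times its length.
\end{enumerate}
\end{theorem}

For $N\ge1$, an \emph{$N$-horoball} is a set of vertices $\{(gh,i,p)\mid h\in H_i,\ p\ge N\}$, for fixed $g$ and $i$.
The following properties are immediate from the construction:
\begin{enumerate}[label=(C\arabic*)]
\item\label{c:orbits} $\Gamma$ is locally finite, and $G$ acts freely on its vertices, with finitely many orbits at each depth;
\item\label{c:ball} The ball of radius $r$ around a vertex of depth $\ge N+r$ is contained in one $N$-horoball;
\item\label{c:finite} Consequently, given $k$, $r$ and $N$, there are finitely many orbits of $(k+1)$-tuples of vertices that have diameter $\le r$ and are not contained in one $N$-horoball.
\end{enumerate}

We now choose convenient classifying pairs.
For a nonempty set $A$, let $E(A)$ be the contractible $\Delta$-complex whose $k$-simplices are all the tuples in $A^{k+1}$, with repetitions allowed.
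Put $E=E(\Gamma^{(0)})$, and let $E_N\subseteq E$ be the disjoint union of the complexes $E(B)$, where $B$ ranges over the $N$-horoballs.
The group $G$ acts freely on $E$ and permutes the $N$-horoballs as it permutes the cosets $gH_i$.
Thus $(E/G,E_N/G)$ is a classifying pair for every $N\ge1$.
A cochain on $E$ is \emph{alternating} if exchanging two arguments changes its sign.

\begin{lemma}\label{lem:reduction}
Fix $k,N\ge1$.
If every alternating cocycle in $C^k_\li(E,E_1;V)$ has a primitive in $C^{k-1}_\li(E,E_N;V)$, then $H^k_\li(G,\HH;V)=0$.
\end{lemma}
\begin{proof}
By acyclic models, antisymmetrization is chain homotopic to the identity through a universal formula, which sends each tuple to a combination of tuples formed from its entries.
Such a formula preserves $C^\bullet_\li(E,E_1;V)$, so every class has an alternating representative.
The hypothesis therefore says that the inclusion $C^\bullet_\li(E,E_1;V)\subseteq C^\bullet_\li(E,E_N;V)$ induces the zero map in degree $k$.
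This map is an isomorphism by the five lemma, since $E_N/G\to E_1/G$ is a homotopy equivalence.
\end{proof}

\section{Probability measures along geodesics}\label{sec:measures}

In this section and the next one we assume that $(G,\HH)$ is relatively hyperbolic.
Fix an integer $\kappa\ge1$ such that geodesic triangles in $\Gamma$ are $\kappa$-thin, i.e., their maps to the comparison tripods have fibers of diameter $\le\kappa$.
Fix a vertex $o$, and write
\[ \abs x=d(o,x),\qquad (x|y)=\tfrac12\bigl(\abs x+\abs y-d(x,y)\bigr). \]
For every vertex $x$ choose a geodesic from $o$ to $x$.
For $t\in\N$, let $x(t)$ be its vertex at distance $\min\{t,\abs x\}$ from $o$.
Thinness gives:
\begin{enumerate}[label=(T\arabic*)]
\item\label{t:before} If $t\le(x|y)$, then $d(x(t),y(t))\le\kappa$;
\item\label{t:after} If $t\ge(x|y)$, then $x(t)$ is within $\kappa$ of any geodesic $[x,y]$;
\item\label{t:product} $(x|z)\ge\min\{(x|y),(y|z)\}-\kappa$.
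\end{enumerate}
We need the convexity of deep horoballs \cite[Lemma 3.26]{GM}, and include a proof.

\begin{lemma}\label{lem:convex}
If $N>2\kappa$, a geodesic with endpoints in an $N$-horoball $B$ has all its vertices in $B$.
\end{lemma}
\begin{proof}
Sufficiently long vertical segments from the two endpoints end at equal or adjacent vertices, so they complete the geodesic to a geodesic quadrilateral.
The geodesic is thus within $2\kappa$ of $B$, and stays in the $1$-horoball containing $B$.
There, the retraction $(g,i,p)\mapsto(g,i,\max\{p,N\})$ does not increase lengths and collapses every edge leaving $B$.
Hence the geodesic contains no such edge.
\end{proof}

We identify a vertex with its Dirac measure, and set $a=2^{1/(2\kappa)}>1$.

\begin{proposition}\label{prop:measures}
There are probability measures $\mu_t(x)$ on the vertices of $\Gamma$, indexed by $t\in\N$ and by the vertices $x$, such that:
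\begin{enumerate}[label=(\arabic*)]
\item\label{m:ends} $\mu_0(x)=o$, and $\mu_t(x)=x$ for $t>\abs x$;
\item\label{m:support} $\mu_t(x)$ is supported in the ball of radius $9\kappa$ around $x(t)$;
\item\label{m:decay} If $t\le(x|y)$ and the supports of $\mu_t(x)$ and $\mu_t(y)$ lie in a set of $K$ vertices, then $\norm{\mu_t(x)-\mu_t(y)}_1\le2K\,a^{t-(x|y)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first recall the construction of a visual metric, which goes back to Frink \cite{Fri}; see \cite[Section III.H.3]{BH}.
Let $q(x,y)=a^{-(x|y)}$, and let $\rho(x,y)$ be the infimum of the sums $s=\sum_{j=1}^nq(y_{j-1},y_j)$ over all sequences of vertices $x=y_0,\dots,y_n=y$ with $n\ge1$.
Then $\rho$ is symmetric, satisfies the triangle inequality, and
\begin{equation}\label{eq:visual}
\tfrac12\,q\le\rho\le q.
\end{equation}
For the lower bound, we show $q(y_0,y_n)\le2s$ by induction on $n$.
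Choose a step $(y_{j-1},y_j)$ such that the steps before it and the steps after it each contribute at most $s/2$.
By induction, each of the three resulting pieces, if nonempty, has endpoints with $q\le s$.
At most two applications of \ref{t:product} give $q(y_0,y_n)\le a^{2\kappa}s=2s$.

For $t>\abs x$ put $\mu_t(x)=x$.
For $t\le\abs x$ put
\[ \varphi_t(x)=\sum_{\abs z=t}\max\bigl\{0,\ 2-a^t\rho(x,z)\bigr\}\cdot z,
\qquad \mu_t(x)=\frac{\varphi_t(x)}{\norm{\varphi_t(x)}_1}. \]
Since $\rho(x,x(t))\le q(x,x(t))=a^{-t}$, the coefficient of $x(t)$ is at least $1$, so $\norm{\varphi_t(x)}_1\ge1$.
Property \ref{m:ends} is clear.

If $z$ has nonzero coefficient, then $q(x,z)<4a^{-t}$ by \eqref{eq:visual}, which means that $(x|z)>t-4\kappa$.
Applying \ref{t:before} at time $\max\{0,t-4\kappa\}$, we get $d(x(t),z)\le4\kappa+\kappa+4\kappa$.
This proves \ref{m:support}.

Finally, let $t\le(x|y)$, so that $t\le\abs x$ and $t\le\abs y$.
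By the triangle inequality, corresponding coefficients of $u=\varphi_t(x)$ and $v=\varphi_t(y)$ differ by at most $a^t\rho(x,y)\le a^{t-(x|y)}$.
Therefore
\[ \norm{\mu_t(x)-\mu_t(y)}_1\le\frac{2\norm{u-v}_1}{\norm u_1}\le2K\,a^{t-(x|y)}.\qedhere \]
\end{proof}

\section{Primitives bounded on orbits}\label{sec:primitives}

\begin{theorem}\label{thm:vanishing}
If $(G,\HH)$ is relatively hyperbolic, then $H^k_\li(G,\HH;V)=0$ for every $k\ge2$ and every normed vector space $V$.
\end{theorem}
\begin{proof}
Let $\alpha\in C^k_\li(E,E_1;V)$ be an alternating cocycle, and set $N=14\kappa$.
By Lemma~\ref{lem:reduction}, it suffices to find a primitive in $C^{k-1}_\li(E,E_N;V)$.
By \ref{c:finite}, the supremum $M(r)$ of $\norm{\alpha(\tau)}$ over the tuples $\tau$ of diameter $\le r$ is finite for every $r$.

\medskip\noindent\emph{The primitive.}
Extend $\alpha$ multilinearly to finitely supported measures.
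The extension is alternating, and satisfies the cocycle identity on probability measures.
For $\sigma=(x_0,\dots,x_{k-1})$ define
\begin{equation}\label{eq:prism}
\beta_t(\sigma)=\sum_{j=0}^{k-1}(-1)^j\,
\alpha\bigl(\mu_t(x_0),\dots,\mu_t(x_j),\mu_{t+1}(x_j),\dots,\mu_{t+1}(x_{k-1})\bigr),
\end{equation}
and $\beta=\sum_{t\ge0}\beta_t$.
If $t>\max_j\abs{x_j}$, every term of \eqref{eq:prism} has a repeated argument, and $\beta_t(\sigma)=0$.
So $\beta(\sigma)$ is a finite sum, and $V$ need not be complete.
The prism identity \cite[Proof of Theorem 2.10]{Hat} reads
\[ \delta\beta_t(x_0,\dots,x_k)=\alpha\bigl(\mu_{t+1}(x_0),\dots,\mu_{t+1}(x_k)\bigr)-\alpha\bigl(\mu_t(x_0),\dots,\mu_t(x_k)\bigr). \]
Summing over $t$ and using $\alpha(o,\dots,o)=0$, we obtain $\delta\beta=\alpha$.

To estimate $\beta(\sigma)$, let $D$ be the diameter of $\sigma$ and let $m$ be the integer part of $\min_{j,l}(x_j|x_l)$.
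Let $A_t$ be the union of the supports of the measures appearing in \eqref{eq:prism}.
Every vertex of $A_t$ is within $9\kappa+1\le10\kappa$ of some $x_j(t)$.

\medskip\noindent\emph{The terms with $t<m$.}
By \ref{t:before}, $A_t$ lies in the ball of radius $11\kappa$ around $x_0(t)$.
If $x_0(t)$ has depth $>11\kappa$, this ball is contained in a $1$-horoball, and $\beta_t(\sigma)=0$.
Otherwise, by \ref{c:orbits}, the ball has at most $K$ vertices, where $K$ depends only on $\Gamma$ and $\kappa$.

Since $k\ge2$, each term of \eqref{eq:prism} has two consecutive arguments $\mu_s(x_0)$ and $\mu_s(x_1)$, with $s=t+1$ if $j=0$ and $s=t$ otherwise.
As $\alpha$ is alternating, we may replace the second of them by $\mu_s(x_1)-\mu_s(x_0)$.
We have $s\le m\le(x_0|x_1)$, so Proposition~\ref{prop:measures}\ref{m:decay} gives
\[ \norm{\beta_t(\sigma)}\le k\cdot M(22\kappa)\cdot2K\,a^{t+1-m}. \]
Hence $\sum_{t<m}\norm{\beta_t(\sigma)}\le C$, where $C=2kK\,M(22\kappa)/(1-a^{-1})$ does not depend on $\sigma$.

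\medskip\noindent\emph{The terms with $t\ge m$.}
Choose entries $y,y'$ of $\sigma$ with $(y|y')<m+1$.
Applying \ref{t:product} to $y,x_j,y'$, we find for each $j$ a vertex $y_j\in\{y,y'\}$ with $(x_j|y_j)\le m+2\kappa$.
By \ref{t:after}, $x_j(t+2\kappa)$ is within $\kappa$ of a geodesic $[x_j,y_j]$.
It follows that
\begin{equation}\label{eq:tail}
A_t\text{ lies in the $13\kappa$-neighborhood of }\textstyle\bigcup_j[x_j,y_j].
\end{equation}
In particular, $A_t$ has diameter at most $3D+26\kappa$.
Moreover, $\abs{x_j}\le(x_j|y_j)+d(x_j,y_j)\le m+2\kappa+D$, so at most $D+2\kappa+1$ of the terms with $t\ge m$ are nonzero.
Altogether,
\[ \norm{\beta(\sigma)}\le C+(D+2\kappa+1)\,k\,M(3D+26\kappa). \]
This bound depends on $\sigma$ only through $D$, so $\beta$ is bounded on orbits.

\medskip\noindent\emph{Correction on the horoballs.}
Suppose that $\sigma$ is contained in an $N$-horoball.
By Lemma~\ref{lem:convex}, so are the geodesics $[x_j,y_j]$.
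By \eqref{eq:tail} and \ref{c:ball}, $A_t$ is then contained in a $1$-horoball for all $t\ge m$, and $\beta_t(\sigma)=0$ for these $t$.
Thus $\norm{\beta(\sigma)}\le C$, whatever the diameter of $\sigma$.

We finish by coning, as in \cite[Proposition 6.2]{Mil}.
Pick a vertex $b_B$ in each $N$-horoball $B$.
Define a $(k-2)$-cochain by $\eta(\tau)=\beta(b_B,\tau)$ if $\tau$ is contained in $B$, and $\eta(\tau)=0$ if $\tau$ is contained in no $N$-horoball.
Then $\norm\eta_\infty\le C$, and for $\sigma$ contained in $B$ we have
\[ \beta(\sigma)-\delta\eta(\sigma)=\delta\beta(b_B,\sigma)=\alpha(b_B,\sigma)=0. \]
Therefore $\beta-\delta\eta$ is a primitive of $\alpha$ in $C^{k-1}_\li(E,E_N;V)$.
\end{proof}

\section{Characterization of relative hyperbolicity}\label{sec:characterization}

Strong vanishing requires relatively finite classifying pairs.
We obtain them from Rips complexes, as in \cite{Fra}.
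Because we work with ordered tuples, torsion in $G$ needs no separate treatment.

\begin{lemma}\label{lem:rips}
If $(G,\HH)$ is relatively hyperbolic, it has a classifying pair that is relatively finite in every dimension.
\end{lemma}
\begin{proof}
The Rips complex on the vertices of a $\kappa$-hyperbolic graph, with parameter $r=4\kappa+6$, is contractible \cite[Proposition III.$\Gamma$.3.23]{BH}.
Let $P\subseteq E$ consist of the tuples of diameter $\le r$.
The natural map from $P$ to the Rips complex of $\Gamma$ is a homotopy equivalence, since the closed simplex with vertex set $A$ has the contractible preimage $E(A)$.
So $P$ is contractible.
For $N=2\kappa+1$, every $N$-horoball $B$ spans a convex, hence $\kappa$-hyperbolic, subgraph by Lemma~\ref{lem:convex}, and $P\cap E(B)$ is contractible for the same reason.
Thus $(P/G,(P\cap E_N)/G)$ is a classifying pair, and it is relatively finite in every dimension by \ref{c:finite}.
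\end{proof}

The next observation is due to Gersten \cite{Ger} in the absolute case; compare \cite[Proposition 6.5]{Mil}.

\begin{lemma}\label{lem:strong}
Suppose that $(G,\HH)$ has a classifying pair that is relatively finite in dimension $\le k$, and that $H^k_\li(G,\HH;V)=0$ for all normed vector spaces $V$.
Then $H^k_\li(G,\HH;\R)$ vanishes strongly.
\end{lemma}
\begin{proof}
Let $(X,Y)$ be any such pair, and let $Z$ be the set of cocycles $\alpha\in C^k_\li(\wt X,\wt Y;\R)$ with $\norm\alpha_\infty\le1$.
The cocycle $e\mapsto(\alpha(e))_{\alpha\in Z}$ has a primitive in $C^{k-1}_\li(\wt X,\wt Y;\ell^\infty(Z,\R))$.
By relative finiteness, this primitive is uniformly bounded, say by $L$.
Its $\alpha$-coordinate is a relative primitive of $\alpha$ of norm at most $L$, and we conclude by rescaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \ref{it:hyp} holds, Theorem~\ref{thm:vanishing} and Lemmas \ref{lem:rips} and \ref{lem:strong} give both assertions about the degrees $k\ge2$.
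In particular, \ref{it:hyp} implies \ref{it:null}.

For the other implications we use the classifying pair given by the relative presentation.
Let $Y$ be a disjoint union of spaces $Y_i=K(H_i,1)$.
Add a base vertex, an edge from it to each $Y_i$, a loop for each $s\in S$, a $2$-cell for each word in $\mathcal R$, and, for each $i$ and each $s\in S\cap H_i$, a $2$-cell identifying the loop $s$ with a loop representing $s$ in $Y_i$.
The result has fundamental group $G$, and we make it into a $K(G,1)$ space $X$ by attaching cells of dimension $\ge3$.
The pair $(X,Y)$ is relatively finite in dimension $\le2$, so \ref{it:null} implies \ref{it:strong} by Lemma~\ref{lem:strong}.

Assume \ref{it:strong}, and let $L$ be the constant for $(X,Y)$.
Collapsing each component of $\wt Y$ to a point yields a complex with $2$-skeleton $\widehat C$, so the real chains of $(\wt X,\wt Y)$ in degrees $1$ and $2$ are those of $\widehat C$.
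Every $1$-cycle $z$ in $\widehat C$ is a boundary; set $\norm z_f=\inf\{\norm u_1\mid\partial u=z\}$.
Let $c$ be the $1$-cycle of a closed edge path.
By the Hahn--Banach theorem, there is a linear functional $\lambda$ on $1$-cycles with $\abs{\lambda(\cdot)}\le\norm\cdot_f$ and $\lambda(c)=\norm c_f$.
Then $\lambda\circ\partial$ is a relative $2$-cocycle of norm $\le1$, so it has a relative primitive $\beta$ with $\norm\beta_\infty\le L$.
Since $\beta$ and $\lambda$ agree on boundaries,
\[ \norm c_f=\beta(c)\le L\norm c_1. \]
The equation $\partial u=c$ has integer coefficients, so its real solutions can be approximated by rational ones.
Hence condition (b) of Theorem~\ref{thm:definitions} holds with constant $L+1$, and $(G,\HH)$ is relatively hyperbolic.
\end{proof}

\end{document}
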